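\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathsf A}
\newcommand{\UU}{\mathsf U}
\newcommand{\B}{\widetilde B}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\inv}{\mathbf{inv}}
\newcommand{\ninv}{\mathbf{ninv}}
\newcommand{\nc}{\mathbf{nc}}
\newcommand{\bx}{\mathbf x}
\newcommand{\Az}{\mathcal A}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\MaxSpec}{MaxSpec}
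\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[Leaves and Azumaya loci via a Gram determinant]
{Symplectic leaves and Azumaya loci of cluster algebras via a Gram determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muller, Nguyen, Trampel and Yakimov proved two theorems about the smooth points of the spectrum of an upper cluster algebra at which no frozen variable vanishes. These points form one torus orbit of symplectic leaves, and they are fully Azumaya for the root of unity quantization when $\A_\ep=\UU_\ep$. We give short proofs of both, based on one identity of determinants. The proofs use no codimension two arguments and no theory of Poisson orders, and they allow a weaker hypothesis than $\A_\ep=\UU_\ep$. We also show that the upper bound on the fully Azumaya locus stated by these authors fails for quantum $\mathrm{SL}_2$, and we prove its sharp corrected form.
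\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Fix a partition $[1,N]=\ex\sqcup\inv\sqcup\ninv$ into mutable, inverted frozen and non-inverted frozen indices. Let $\B$ be an $N\times\ex$ exchange matrix and $\La=(\lambda_{ij})$ a skew-symmetric integer $N\times N$ matrix. We assume throughout that they are \emph{compatible}:
\begin{equation}\label{comp}
\B^\top\La=[D\;\,0],
\end{equation}
where the $\ex\times\ex$ block $D$ is diagonal with positive diagonal entries. We study two algebras built from these data; Section \ref{prelim} has the definitions.
\begin{enumerate}
\item The \emph{upper cluster algebra} $\UU\subset\CC(x_1,\dots,x_N)$. It carries the Gekhtman--Shapiro--Vainshtein (GSV) Poisson bracket, which is invariant under a torus $T$ with cocharacter lattice $\Ker\B^\top$.
\item The \emph{root of unity upper quantum cluster algebra} $\UU_\ep$, with initial cluster variables $X_1,\dots,X_N$. Here $\ep^{1/2}$ is a primitive $\ell$-th root of unity, with $\ell$ odd and coprime to the diagonal entries of $D$. This algebra contains the root of unity quantum cluster algebra $\A_\ep$. It also contains $\UU$ as a central subalgebra, via $x_i=X_i^\ell$.
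\end{enumerate}
The algebras $\UU_\ep$ that come in this way from an integer matrix $\La$ are the ones called \emph{strict} in \cite{MNTY}. For finitely generated $\UU$, set
\[
Y:=\MaxSpec\UU,\qquad x:=\prod_{i\in\ninv}x_i,\qquad O:=Y^\reg\setminus\VV(x).
\]
Our purpose is to give simpler proofs of the main results of Muller, Nguyen, Trampel and Yakimov \cite{MNTY}, both of which concern the set $O$.

\subsection{The result on the Poisson side}
The first result is \cite[Theorem A]{MNTY}.

\begin{thmA}
If $\UU$ is finitely generated, then the Zariski open set $O$ is a single $T$-orbit of symplectic leaves of $Y$.
\end{thmA}

The difficulty is to show that the Hamiltonian and torus vector fields span the tangent space at points of $O$ that lie in no cluster torus. In \cite{MNTY} this is done with a family of anticanonical sections. That argument uses the leaves of the cluster tori, normality of $Y$, the upper bound theorem of \cite{BFZ} and the algebraic Hartogs lemma.

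We instead add the squares of the torus vector fields to the Poisson bracket. The resulting pairing has a constant invertible Gram matrix $G$ in the basis $d\log x_i$. If $\Gamma$ is its Gram matrix in local coordinates at $y\in O$, and $P$ is the change of basis, then
\[
\det\Gamma\cdot(\det P)^2=\det G .
\]
The definition of $\UU$ as an intersection shows that $\det P$ is regular at $y$, so $\Gamma$ is invertible at $y$. This step uses the well known invariance, up to sign, of the form $\bigwedge_i d\log x_i$ under mutation. It is an elementary version of one part of a theorem of Benito, Muller, Rajchgot and Smith \cite[Theorem A.3]{BMRS}, by which this form generates the canonical module of an upper cluster algebra.

\subsection{The result on the quantum side}
Suppose that $\UU_\ep$ is finitely generated. A representation of $\UU_\ep$ lies \emph{over} $y\in Y$ if each $f\in\UU$ acts on it by the scalar $f(y)$. The \emph{fully Azumaya locus} $\Az\subseteq Y$ of Brown and Gordon \cite{BG1} is the set of points over which every irreducible representation has dimension equal to the PI degree of $\UU_\ep$.

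Let $\nc$ be the set of $j\in\ninv$ such that $X_j$ is not central. Let $\nc^*\subseteq\nc$ be the set of $j\in\ninv$ such that no product of $X_j$ with a Laurent monomial in the $X_i$, $i\ne j$, is central in the skew field of fractions of $\UU_\ep$.

\begin{thmB}
Let $\UU_\ep$ be as in \textup{(2)} and finitely generated.
\begin{enumerate}
\item[(i)] If $\A_\ep=\UU_\ep$, or more generally if $\UU\subseteq\A_\ep[x^{-1}]$, then $O\subseteq\Az$.
\item[(ii)] For $j\in\ninv$, the divisor $\VV(x_j)$ is disjoint from $\Az$ if and only if $j\in\nc^*$.
\end{enumerate}
In particular, under the hypothesis of \textup{(i)},
\begin{equation}\label{bounds}
Y^\reg\setminus\bigcup_{i\in\ninv}\VV(x_i)\;\subseteq\;\Az\;\subseteq\;Y\setminus\bigcup_{j\in\nc^*}\VV(x_j).
\end{equation}
\end{thmB}

Theorem B of \cite{MNTY} asserts \eqref{bounds} for $\A_\ep=\UU_\ep$, with $\nc$ in place of $\nc^*$. \emph{In that form the second inclusion is false}, as we show in Sect.~\ref{sl2}. By part (ii), it holds precisely when $\nc=\nc^*$. So the theorem above contains the statement of \cite{MNTY} in every case in which that statement is true.

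In \cite{MNTY} the first inclusion is deduced from Theorem A and the Brown--Gordon theorem \cite{BG2} that the fibers of a Poisson order are isomorphic along symplectic leaves. The same theorem is used for related algebras in \cite{GJS,LL}. We replace it with the observation that the values of a standard polynomial generate an ideal that is stable under all derivations. This controls the dimensions of the irreducible representations, which is all that Theorem B requires; it does not identify the fibers themselves.

The use of polynomial identities to detect Azumaya points goes back to Artin and Procesi, see \cite[Ch.~13]{MR}, and discriminants play a role similar to that of our ideal in \cite{NTY1,BY}. Like \cite{MNTY}, we lift Hamiltonian vector fields by the standard device of dividing a commutator by $q^{1/2}-\ep^{1/2}$, see \cite[Sect.~2.2]{BG2}. We do so in each quantum torus separately, so $\UU_\ep$ need not be a specialization of its generic counterpart. The comparison of lattice indices in part (ii) is that of \cite[Sect.~6.3]{MNTY}, with its equality case corrected.

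\subsection{Organization of the paper and notation}
Section \ref{prelim} lists the definitions and the known results that we use. Sections \ref{poisson} and \ref{quantum} prove Theorems A and B. Section \ref{examples} contains a special case and the counterexample.

We write $e_1,\dots,e_N$ for the standard basis of $\ZZ^N$ and $[b]_+$ for the coordinatewise positive part of $b\in\ZZ^N$, and we set $\La(\alpha,\beta):=\alpha^\top\La\beta$. The smooth locus of $Y$ is $Y^\reg$, the local ring at $y$ is $\OO_y$, and the zero set of $f$ is $\VV(f)$. All derivations are $\CC$-linear.

\section{Preliminaries on cluster algebras and polynomial identities}\label{prelim}
This section fixes conventions and states the background results. None of them depends on \cite{MNTY}.

\subsection{Cluster algebras and their Poisson structures}\label{classical}
We index seeds by the vertices $t$ of the $|\ex|$-regular tree, and omit the index for the initial seed. The seed $t$ has a compatible pair $(\La_t,\B_t)$, obtained from $(\La,\B)$ by mutation \cite{BZ}, and cluster variables $x_{1;t},\dots,x_{N;t}$ in $\FF:=\CC(x_1,\dots,x_N)$. Let $t'$ be adjacent to $t$ in direction $k\in\ex$, and let $b$ be the $k$-th column of $\B_t$, so that $b_k=0$. Then $x_{i;t'}=x_{i;t}$ for $i\neq k$, and
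\begin{equation}\label{exch}
x_{k;t}\,x_{k;t'}=\bx_t^{[b]_+}+\bx_t^{[-b]_+},\qquad\text{where }\bx_t^\alpha:=\prod_i x_{i;t}^{\alpha_i}.
\end{equation}
Let $\LL_t$ be the span of the $\bx_t^\alpha$ with $\alpha_i\geq0$ for all $i\in\ninv$, and put $\UU:=\bigcap_t\LL_t$. The \emph{Laurent phenomenon} \cite{FZ1}, \cite[Proposition 11.2]{FZ2} says that all $x_{i;t}$ lie in $\UU$. In particular, $\FF$ is the field of fractions of $\UU$.

The following structures come from \cite{GSV}. The bracket on $\FF$ given by $\{x_i,x_j\}=\lambda_{ij}x_ix_j$ preserves $\UU$. For $\nu\in\Ker\B^\top\subseteq\ZZ^N$, the rule $\deg x_i=\nu_i$ makes all cluster variables and all relations \eqref{exch} homogeneous. It therefore defines a grading of $\UU$, with Euler derivation
\[
w_\nu:\UU\to\UU,\qquad w_\nu(x_i)=\nu_ix_i .
\]
Fix a basis $\nu^1,\dots,\nu^r$ of $\Ker\B^\top$. The corresponding gradings give the action of $T=(\CC^\times)^r$ on $\UU$ by Poisson automorphisms. Its infinitesimal generators are $w_a:=w_{\nu^a}$, $1\le a\le r$.

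The symplectic leaves of $Y$ through smooth points are, by definition, the leaves of the complex Poisson manifold $Y^\reg$.

\subsection{Quantum cluster algebras}
Put $v:=q^{1/2}$ and $\zeta:=\ep^{1/2}$. In the root of unity setting of \cite{NTY2}, the seed $t$ provides linearly independent elements $M_t(\alpha)$, $\alpha\in\ZZ^N$, of a skew field $\FF_\ep$, with
\begin{equation}\label{torus}
M_t(\alpha)M_t(\beta)=\zeta^{\La_t(\alpha,\beta)}M_t(\alpha+\beta).
\end{equation}
They span a quantum torus whose skew field of fractions is $\FF_\ep$. The cluster variables are $X_{i;t}:=M_t(e_i)$. In the notation of \eqref{exch}, we have $X_{i;t'}=X_{i;t}$ for $i\ne k$, and
\begin{equation}\label{qexch}
X_{k;t'}=M_t(-e_k+[b]_+)+M_t(-e_k+[-b]_+).
\end{equation}
Let $\TT_t$ be the span of the $M_t(\alpha)$ with $\alpha_i\ge0$ for all $i\in\ninv$, and put $\UU_\ep:=\bigcap_t\TT_t$. The algebra $\A_\ep$ is generated by all $X_{i;t}$ and by the $X_i^{-1}$, $i\in\inv$.

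The same formulas over $\CC[v^{\pm1}]$, with $v$ in place of $\zeta$, define the generic objects of \cite{BZ}. We denote them by $\wh M_t(\alpha)$, $\wh X_{i;t}$, $\wh\TT_t$ and $\UU_q:=\bigcap_t\wh\TT_t$. The \emph{quantum Laurent phenomenon} says that $\wh X_{i;t}\in\UU_q$ \cite{BZ,GY} and $X_{i;t}\in\UU_\ep$ \cite[Theorem 3.10]{NTY2}.

Two further facts are needed to state Theorem B \cite[Proposition 3.9 and Theorem B]{HLY}. The assignment $x_{i;t}\mapsto X_{i;t}^\ell$ identifies $\UU$ with a central subalgebra of $\UU_\ep$, so that $\bx^\alpha=M(\ell\alpha)$. If $\UU_\ep$ is a finitely generated algebra, then so is $\UU$, and $\UU_\ep$ is a finite $\UU$-module.

\subsection{Polynomial identities}
Let
\[
\St_m:=\sum_{\sigma\in S_m}\operatorname{sgn}(\sigma)\,z_{\sigma(1)}\cdots z_{\sigma(m)}
\]
be the standard polynomial, with $\St_0:=1$. We use two classical facts.
\begin{enumerate}
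\item[(P1)] (Amitsur--Levitzki; see \cite[Ch.~13]{MR}.) A prime $\CC$-algebra of PI degree $n$, such as the algebra of $n\times n$ matrices, satisfies $\St_{2m}$ if and only if $m\ge n$. Hence, by Burnside's theorem, a finite dimensional irreducible representation of an algebra has dimension at most $m$ if and only if all values of $\St_{2m}$ act on it by zero.
\item[(P2)] (\cite[Sect.~7]{DP}, \cite[Proposition 6.1]{HLY}.) For a sublattice $L\subseteq\ZZ^N$, put
\[
K_L:=\{\alpha\in L\mid\La(\alpha,L)\subseteq\ell\ZZ\}.
\]
The quantum torus spanned by the $M(\alpha)$, $\alpha\in L$, has PI degree $\sqrt{[L:K_L]}$, and all its irreducible representations have this dimension.
\end{enumerate}
Write $K:=K_{\ZZ^N}$. As $\ell$ is odd, $M(\alpha)$ is central if and only if $\alpha\in K$. Inverting the central elements $x_1,\dots,x_N$ in $\UU_\ep$ gives the initial quantum torus, so the PI degree of $\UU_\ep$ is
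\[
n:=\sqrt{[\ZZ^N:K]}.
\]

\section{Poisson side: the open torus orbit}\label{poisson}
In this section $\UU$ is finitely generated. We prove the proposition on which both theorems rest, and deduce Theorem A.

\subsection{A nondegenerate pairing}
For $f,g\in\UU$, define
\begin{equation}\label{pairing}
\langle f,g\rangle:=\{f,g\}+\sum_{a=1}^r w_a(f)\,w_a(g)\in\UU .
\end{equation}
This is a derivation in each argument. By \emph{local coordinates} at $y\in Y^\reg$ we mean elements $f_1,\dots,f_N\in\UU$ whose differentials form a basis of $T_y^*Y$. The dual derivations $\partial_j:=\partial/\partial f_j$ of $\FF$ preserve $\OO_y$.

\begin{proposition}\label{key}
If $f_1,\dots,f_N$ are local coordinates at $y\in O$, then the matrix $\Gamma:=(\langle f_i,f_j\rangle)$ is invertible at $y$.
\end{proposition}

\begin{proof}
Let $W$ be the matrix with columns $\nu^1,\dots,\nu^r$. Then $\langle x_i,x_j\rangle=G_{ij}x_ix_j$, where $G:=\La+WW^\top$. For each seed $t$, put $P_t:=(x_{i;t}^{-1}\,\partial_jx_{i;t})_{i,j}$. The chain rule gives $G=P\,\Gamma P^\top$, so
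\begin{equation}\label{gram}
\det\Gamma\cdot(\det P)^2=\det G .
\end{equation}
It is therefore enough to show that $\det G\neq0$ and $\det P\in\OO_y$.

Suppose that $G\xi=0$ with $\xi\in\mathbb R^N$. Since $\La$ is skew-symmetric, $0=\xi^\top G\xi=\|W^\top\xi\|^2$. Thus $W^\top\xi=0$, and then $\La\xi=0$. The first equality says that $\xi$ is orthogonal to $\Ker\B^\top$, that is, $\xi=\B c$ for some $c\in\mathbb R^{\ex}$. The second gives $0=\xi^\top\La=c^\top[D\;\,0]$ by \eqref{comp}. Hence $\xi=0$, and $\det G\ne0$.

Now take the logarithmic derivative of \eqref{exch}. Its right hand side does not involve $x_{k;t}$. So $P_{t'}$ is obtained from $P_t$ by negating the $k$-th row and adding to it an $\FF$-linear combination of the other rows. Therefore $\det P_t=\pm\det P$ for all $t$. Since $\UU$ is finitely generated, there is $p\in\UU$ such that $p(y)\neq0$ and $p\,\partial_j(\UU)\subseteq\UU$ for all $j$. The $x_{i;t}$ lie in $\UU$, so for every $t$,
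\[
p^Nx\det P=\pm\det\big(p\,\partial_jx_{i;t}\big)\prod_{i\notin\ninv}x_{i;t}^{-1}\;\in\;\LL_t .
\]
Thus $p^Nx\det P\in\bigcap_t\LL_t=\UU$. Neither $p$ nor $x$ vanishes at $y$, so $\det P\in\OO_y$.
\end{proof}

\subsection{Proof of Theorem A}
The vector $\nu:=-\sum_{i\in\ninv}\La e_i$ lies in $\Ker\B^\top$ by \eqref{comp}. Evaluating on the $x_j$ shows that $\{x,-\}=x\,w_\nu$. So along any Hamiltonian trajectory in $Y^\reg$, the function $x$ satisfies a homogeneous linear differential equation, and it vanishes either everywhere or nowhere. Hence $O$ is a union of leaves. It is $T$-stable because $x$ is homogeneous. Thus $O$ is partitioned into $T$-orbits of leaves.

Let $\mathcal S\subseteq O$ be a leaf and $y\in\mathcal S$. By Proposition \ref{key}, the vector fields $\langle f_i,-\rangle$ span $T_yY$. By \eqref{pairing}, their values at $y$ lie in $T_y\mathcal S+\sum_a\CC\,w_a|_y$. So the action map $T\times\mathcal S\to O$ is a submersion at $(1,y)$, and by equivariance it is a submersion everywhere. Hence every $T$-orbit of leaves in $O$ is open in the classical topology. The irreducible variety $O$ is connected in this topology, so there is only one such orbit. \qed

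\section{Root of unity quantum side: the fully Azumaya locus}\label{quantum}
In this section $\UU_\ep$ is finitely generated. We lift vector fields of the form $\langle z,-\rangle$ to $\UU_\ep$, and then prove the two parts of Theorem B.

\subsection{Lifting the vector fields}
For each seed $t$, the rules $v\mapsto\zeta$ and $\wh M_t(\alpha)\mapsto M_t(\alpha)$ define a surjective homomorphism $\kappa_t:\wh\TT_t\to\TT_t$ with kernel $(v-\zeta)\wh\TT_t$. The next lemma is essentially \cite[Theorem 5.7]{NTY2}; we include a proof.

\begin{lemma}\label{spec}
The maps $\kappa_t$ all agree on $\UU_q$, and the image of $\UU_q$ contains $\A_\ep$.
\end{lemma}

\begin{proof}
Fix $t$. We claim that $\kappa_t(\wh X_{i;u})=X_{i;u}$ for all $i$ and all seeds $u$. This is clear for $u=t$. Suppose that it holds for $u$, and let $u'$ be adjacent to $u$ in direction $k$. By \eqref{torus} and \eqref{qexch}, $\wh X_{k;u}\wh X_{k;u'}$ is a polynomial in the $\wh X_{i;u}$ over $\CC[v^{\pm1}]$, and $X_{k;u}X_{k;u'}$ is the same polynomial in the $X_{i;u}$ with $v=\zeta$. Applying $\kappa_t$ and cancelling $X_{k;u}$ proves the claim for $u'$.

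The claim gives $\kappa_t(\UU_q)\supseteq\A_\ep$. Any element of $\UU_q$ becomes a polynomial in the initial variables $\wh X_i$ after multiplication by a monomial in them. Since $\kappa_t(\wh X_i)=X_i$, its image does not depend on $t$.
\end{proof}

\begin{proposition}\label{lift}
For every $z\in\UU\cap\A_\ep$, the derivation $\langle z,-\rangle$ of $\UU$ extends to a derivation of $\UU_\ep$.
\end{proposition}

\begin{proof}
The elements $w_a(z)$ are central in $\UU_\ep$, so it suffices to extend each $w_\nu$ and $\{z,-\}$.

The derivation of $\FF_\ep$ given by $X_i\mapsto\ell^{-1}\nu_iX_i$ extends $w_\nu$. The relations \eqref{exch} are homogeneous, so \eqref{qexch} and induction show that each $X_{i;t}$ is an eigenvector, with eigenvalue $\ell^{-1}\deg x_{i;t}$. This derivation therefore preserves every $\TT_t$, and hence $\UU_\ep$.

By Lemma \ref{spec}, there is $\wh z\in\UU_q$ with $\kappa_t(\wh z)=z$ for all $t$. Since $z$ is central, $[\wh z,\wh\TT_t]\subseteq\Ker\kappa_t$. So the $\CC[v^{\pm1}]$-linear derivation
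\[
\wh\delta:=(v-\zeta)^{-1}[\wh z,-]
\]
preserves every $\wh\TT_t$, and hence $\UU_q$. It induces a derivation $\delta_t$ of $\TT_t$, which extends uniquely to $\FF_\ep$. By Lemma \ref{spec}, the elements $\delta_t(X_i)=\kappa_t(\wh\delta\wh X_i)$ do not depend on $t$. Thus all $\delta_t$ are the same derivation $\delta$ of $\FF_\ep$, and $\delta$ preserves $\bigcap_t\TT_t=\UU_\ep$.

It remains to compute $\delta$ on $\UU$. In the initial seed, write $z=\sum_\alpha c_\alpha\bx^\alpha$. Then $\wh z=\sum_\alpha c_\alpha\wh M(\ell\alpha)+(v-\zeta)h$ for some $h\in\wh\TT$. The last term contributes $[\kappa(h),x_i]=0$ to $\delta(x_i)$. Using $\zeta^\ell=1$, we get
\[
\delta(x_i)=\sum_\alpha c_\alpha\,
\frac{v^{\ell^2\La(\alpha,e_i)}-v^{-\ell^2\La(\alpha,e_i)}}{v-\zeta}\bigg|_{v=\zeta}\bx^\alpha x_i
=\frac{2\ell^2}{\zeta}\{z,x_i\}.
\]
So $\frac{\zeta}{2\ell^2}\delta$ extends $\{z,-\}$.
\end{proof}

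\subsection{Proof of Theorem B(i)}
Let $I$ be the two-sided ideal of $\UU_\ep$ generated by the values of $\St_{2n-2}$. It is nonzero by (P1). It is stable under every derivation of $\UU_\ep$, because $\St_{2n-2}$ is multilinear. The ideal $J:=I\cap\UU$ of $\UU$ is nonzero as well. Indeed, a nonzero element of $I$ satisfies a monic equation over $\UU$. As $\UU_\ep$ is a domain, such an equation of least degree has a nonzero constant term, and this term lies in $I$.

Let $y\in O$. The algebra $\UU\cap\A_\ep$ contains $x$, and by hypothesis it coincides with $\UU$ after $x$ is inverted. Since $x(y)\ne0$, we can choose local coordinates $f_1,\dots,f_N$ at $y$ inside $\UU\cap\A_\ep$. By Proposition \ref{lift}, $J$ is stable under the derivations
\[
\langle f_i,-\rangle=\sum_j\Gamma_{ij}\,\partial_j .
\]
By Proposition \ref{key}, $\Gamma$ is invertible over $\OO_y$, so $J\OO_y$ is stable under all $\partial_j$. A nonzero element of $J$ has a nonzero Taylor series at $y$, so one of its iterated derivatives is a unit of $\OO_y$. Hence $J\OO_y=\OO_y$, and some $g\in J$ has $g(y)\neq0$.

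On an irreducible representation $V$ over $y$, the element $g\in I$ acts by the nonzero scalar $g(y)$. So some value of $\St_{2n-2}$ is nonzero on $V$, while all values of $\St_{2n}$ vanish. By (P1), $\dim V=n$. \qed

\subsection{Proof of Theorem B(ii)}
Fix $j\in\ninv$. Let $L:=\bigoplus_{i\ne j}\ZZ e_i$, let $Q$ be the quantum torus spanned by the $M(\alpha)$, $\alpha\in L$, and let $n_j$ be its PI degree. Since $K\cap L\subseteq K_L$, (P2) gives
\begin{equation}\label{index}
n_j^2=[L:K_L]\le[L:K\cap L]=[L+K:K]\le[\ZZ^N:K]=n^2 .
\end{equation}
If $e_j\notin L+K$, the second inequality is strict. If $e_j\in L+K$, then $L+K=\ZZ^N$, which forces $K_L=K\cap L$, and both inequalities are equalities. The condition $e_j\notin L+K$ says exactly that $j\in\nc^*$. Therefore
\begin{equation}\label{dich}
n_j<n\ \text{ if } j\in\nc^*,\qquad n_j=n\ \text{ if } j\notin\nc^* .
\end{equation}

Setting $X_j=0$ in the initial seed defines a homomorphism $\rho:\UU_\ep\to Q$. We claim that its kernel is $X_j\UU_\ep$. The algebra $\TT_t$ is a domain graded by the exponent of $X_j$, so the lowest such exponent defines a valuation $\ord_t$ of $\FF_\ep$. Let $t'$ be adjacent to $t$ in direction $k$. By \eqref{qexch},
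\[
\ord_t(X_{k;t'})=\min([b_j]_+,[-b_j]_+)=0 .
\]
So $\ord_t\geq1$ on $X_j\TT_{t'}$, and $\UU_\ep\cap X_j\TT_{t'}\subseteq X_j\TT_t$. By symmetry and induction, $\UU_\ep\cap X_j\TT_t$ is independent of $t$. It thus equals $\bigcap_tX_j\TT_t=X_j\UU_\ep$, which proves the claim.

Let $V$ be an irreducible representation over a point of $\VV(x_j)$. Then $X_jV=(\Ker\rho)V$ is a subrepresentation. It is proper because $X_j^\ell$ acts by zero, so it is zero. Hence $V$ is a representation of $\rho(\UU_\ep)\subseteq Q$, and $\dim V\le n_j$ by (P1). For $j\in\nc^*$, this and \eqref{dich} give $\VV(x_j)\cap\Az=\varnothing$.

Finally, let $y\in\VV(x_j)$ be the point given in the initial seed by $x_j=0$ and $x_i=1$ for $i\ne j$. The algebra $Q$ is obtained from $\rho(\UU_\ep)$ by inverting the central elements $x_i$, $i\neq j$. So every irreducible representation over $y$ is an irreducible representation of $Q$, and has dimension $n_j$ by (P2). For $j\notin\nc^*$, this and \eqref{dich} give $y\in\Az$. \qed

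\section{A special case and an example}\label{examples}
In this section we illustrate the two differences between Theorem B and \cite[Theorem B]{MNTY}.

\subsection{The classical equality $\A=\UU$}
Let $\A\subseteq\UU$ be the classical cluster algebra, generated by all $x_{i;t}$ and by the $x_i^{-1}$, $i\in\inv$. Since $x_{i;t}=X_{i;t}^\ell$, we have $\A\subseteq\A_\ep$. So the hypothesis of Theorem B(i) holds whenever $\UU\subseteq\A[x^{-1}]$, a condition on commutative algebras only. By \cite{M}, this covers every finitely generated $\UU_\ep$ whose classical cluster algebra, with all frozen variables inverted, is locally acyclic.

\subsection{Quantum $\mathrm{SL}_2$}\label{sl2}
Let $\ell\geq3$ be odd. Take $\ex=\{1\}$, $\inv=\varnothing$, $\ninv=\{2,3\}$ and
\[
\B=\begin{bmatrix}0\\1\\1\end{bmatrix},\qquad
\La=\begin{bmatrix}0&-1&-1\\1&0&0\\1&0&0\end{bmatrix},\qquad
\B^\top\La=[2\;\,0\;\,0].
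\]
There are two seeds, and the mutated variable $X_1'$ satisfies $X_1X_1'=1+\ep^{-1}X_2X_3$. The two algebras $\TT_t$ are graded subalgebras of $\bigoplus_{m\in\ZZ}\CC(X_2,X_3)X_1^m$. Their components of degree $m$ are
\[
\CC[X_2,X_3]\,X_1^m\qquad\text{and}\qquad\CC[X_2,X_3]\,(X_1')^{-m}.
\]
The first lies in $\A_\ep$ for $m\geq0$, and the second does for $m\le0$. So $\UU_\ep=\A_\ep$ is generated by $X_1,X_1',X_2,X_3$, and all hypotheses of \cite[Theorem B]{MNTY} hold. This algebra is the quantized coordinate ring of $\mathrm{SL}_2$. Here $K=\ell\ZZ^3+\ZZ(e_2-e_3)$, so $n=\ell$.

Neither $X_2$ nor $X_3$ commutes with $X_1$, but $X_2X_3^{-1}$ is central. Thus
\[
\nc=\{2,3\},\qquad\nc^*=\varnothing .
\]
Over the point $x_1=x_2=1$, $x_3=0$, every irreducible representation is one of the quantum torus with relation $X_2X_1=\ep X_1X_2$, and so has dimension $\ell$. This point lies in $\Az\cap\VV(x_3)$, which contradicts the second inclusion of \cite[Theorem B]{MNTY}. The error is in the proof of \cite[Proposition 6.5]{MNTY}. There the equality $[\ZZ^N:K]=[L:K\cap L]$ is taken to imply $e_j\in K$, whereas by \eqref{index} it only gives $e_j\in L+K$.

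The representations in this example are well known \cite{DL}. Azumaya points at which a non-central frozen variable vanishes also appear in the work of Tang and Zhang on quantum skew-symmetric matrices \cite[Theorem 1.2]{TZ}, where they are likewise described in terms of $K$.

\begin{thebibliography}{99}

\bibitem{BMRS} A. Benito, G. Muller, J. Rajchgot and K. E. Smith, \emph{Singularities of locally acyclic cluster algebras}, Algebra Number Theory \textbf{9} (2015), 913--936; arXiv:1404.4399.

\bibitem{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005), 1--52.

\bibitem{BZ} A. Berenstein and A. Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. \textbf{195} (2005), 405--455.

\bibitem{BG1} K. A. Brown and I. Gordon, \emph{The ramification of centres: Lie algebras in positive characteristic and quantised enveloping algebras}, Math. Z. \textbf{238} (2001), 733--779.

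\bibitem{BG2} K. A. Brown and I. Gordon, \emph{Poisson orders, symplectic reflection algebras and representation theory}, J. Reine Angew. Math. \textbf{559} (2003), 193--216.

\bibitem{BY} K. A. Brown and M. T. Yakimov, \emph{Azumaya loci and discriminant ideals of PI algebras}, Adv. Math. \textbf{340} (2018), 1219--1255.

\bibitem{DL} C. De Concini and V. Lyubashenko, \emph{Quantum function algebra at roots of 1}, Adv. Math. \textbf{108} (1994), 205--262.

\bibitem{DP} C. De Concini and C. Procesi, \emph{Quantum groups}, in: D-modules, representation theory, and quantum groups, Lecture Notes in Math. \textbf{1565}, Springer, 1993, 31--140.

\bibitem{FZ1} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem{FZ2} S. Fomin and A. Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. \textbf{154} (2003), 63--121.

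\bibitem{GJS} I. Ganev, D. Jordan and P. Safronov, \emph{The quantum Frobenius for character varieties and multiplicative quiver varieties}, J. Eur. Math. Soc. \textbf{27} (2025), 3023--3084.

\bibitem{GSV} M. Gekhtman, M. Shapiro and A. Vainshtein, \emph{Cluster algebras and Poisson geometry}, Mosc. Math. J. \textbf{3} (2003), 899--934.

\bibitem{GY} K. R. Goodearl and M. T. Yakimov, \emph{Quantum cluster algebra structures on quantum nilpotent algebras}, Mem. Amer. Math. Soc. \textbf{247} (2017), no. 1169.

\bibitem{HLY} S. Huang, T. T. Q. L\^e and M. Yakimov, \emph{Root of unity quantum cluster algebras and Cayley--Hamilton algebras}, arXiv:2107.11926.

\bibitem{LL} H. Liu and T. Liu, \emph{Motivic mirror symmetry for sink-recurrent cluster varieties}, arXiv:2611.12863.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. \textbf{30}, Amer. Math. Soc., 2001.

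\bibitem{M} G. Muller, \emph{$\mathcal A=\mathcal U$ for locally acyclic cluster algebras}, SIGMA \textbf{10} (2014), 094.

\bibitem{MNTY} G. Muller, B. Nguyen, K. Trampel and M. Yakimov, \emph{Poisson geometry and Azumaya loci of cluster algebras}, arXiv:2209.11622. Statements and numbering refer to the arXiv version.

\bibitem{NTY1} B. Nguyen, K. Trampel and M. Yakimov, \emph{Noncommutative discriminants via Poisson primes}, Adv. Math. \textbf{322} (2017), 269--307.

\bibitem{NTY2} B. Nguyen, K. Trampel and M. Yakimov, \emph{Root of unity quantum cluster algebras and discriminants}, arXiv:2012.02314.

\bibitem{TZ} X. Tang and Y. Zhang, \emph{Central fibers of quantum skew-symmetric matrices at roots of unity}, arXiv:2611.35300.

\end{thebibliography}

\end{document}
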